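\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{heuristic}[theorem]{Heuristic}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\Sfin}{\mathrm{S}^{\mathrm{fin}}_F(m)}
\newcommand{\SAra}{\mathrm{S}^{\mathrm{Ara}}_F(m)}

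\begin{document}
\title[Ray class groups by generators and relations]
{A short proof of the Bartel--Pagano theorem on ray class groups of quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bartel and Pagano have shown that their heuristic on Arakelov ray class groups of quadratic fields implies the Cohen--Lenstra heuristic, equidistribution of the fundamental unit modulo an integer, independence of that unit from the class group, and equidistribution of ray class sequences in the imaginary and the real case. We derive all five implications from one elementary count. It shows that, once the class group is fixed, their random object has a presentation whose coefficients are independent and uniformly distributed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Ray class groups}
In \cite{CL} Cohen and Lenstra proposed a model for the odd parts of class groups of quadratic fields. Varma's results \cite{Varma} on $3$-torsion called for an extension of that model to ray class groups. It was supplied by Pagano and Sofos \cite{PS} for imaginary fields, and by Bartel and Pagano \cite{BP} for real fields. Building on work of Bartel and Lenstra \cite{BL}, the paper \cite{BP} postulates a distribution for Arakelov ray class groups, and its main theorem deduces five statements from that postulate. In this paper we give a short proof of that theorem. The introduction recalls its statement, and Sections \ref{sec:frames} and \ref{sec:equi} contain the proof.

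Fix a positive integer $m$ and a finite set $S$ of odd primes. Throughout, $F$ is a quadratic field other than $\Q(\sqrt{-1})$ and $\Q(\sqrt{-3})$, and $C_2=\{1,g\}$ is identified with its Galois group. The object of interest is the $S^\infty$-torsion of the sequence of $C_2$-modules
\[
\Sfin\colon\quad 0\to(\cO_F/m)^\times/\operatorname{im}\cO_F^\times\to\Cl_F(m)\to\Cl_F\to0,
\]
where $\Cl_F(m)$ is the ray class group modulo $m$, with no conditions at infinity.

\subsection{Arakelov ray class groups}
Consider the pairs $(\fa,x)$ in which $\fa$ is a fractional ideal coprime to $m$ and $x\in\prod_{v\mid\infty}\R_{>0}$ satisfies $\prod_vx_v^{[F_v:\R]}=\mathrm{N}\fa$. Each $\alpha\in F^\times$ coprime to $m$ gives such a pair $(\alpha\cO_F,|\alpha|)$, with $|\alpha|=(|\alpha|_v)_v$. Dividing by the pairs that come from $\alpha\equiv1\bmod m$ yields a compact group $\Pic^0_F(m)$. We write $\Pic^0_F$ when $m=1$; on this group $g$ acts by $-1$. Sending the residue of $\alpha$ to the class of $(\alpha\cO_F,|\alpha|)$ defines the first map in the exact sequence
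\[
\SAra\colon\quad 0\to(\cO_F/m)^\times/\{\pm1\}\to\Pic^0_F(m)\to\Pic^0_F\to0.
\]

\subsection{The heuristic}
Choose a quadratic \'etale $\Q_p$-algebra $A_p$ for each prime $p\mid m$, and put $R=\prod_{p\mid m}\cO_{A_p}/m$, with $g$ acting by conjugation. Let $U=R^\times(S^\infty)$, written additively. As $\#U$ is odd, we have $U=U_+\oplus U_-$, where $g$ acts on $U_\pm$ by $\pm1$. Let $\Gamma\subset\Aut U$ be the group induced by the ring automorphisms of $R$. Since $x+gx$ is the trace of $x$ over $\Z/m\Z$, all these automorphisms commute with $g$, and so do all ring isomorphisms $R\to\cO_F/m$.

The signs $+$ and $-$ in a superscript refer to real and imaginary fields, and we put $d=1$ and $d=0$, respectively. By a \emph{sequence} we will mean an exact sequence of compact Hausdorff $C_2$-modules
\[
\Theta\colon\quad0\to U\stackrel{i}{\to}B\to C\to0
\]
in which $g$ acts on $C$ by $-1$, the identity component $C_0$ is isomorphic to $(\R/\Z)^d$, and $C/C_0$ is a finite $S$-group. An isomorphism $\Theta\to\Theta'$ is an isomorphism $h\colon B\to B'$ of topological $C_2$-modules with $h\circ i\in i'\circ\Gamma$. Let $\bP^\pm$ be the probability distribution on isomorphism classes of sequences with weights proportional to $1/\#\Aut\Theta$, and let $\bE^\pm$ denote expectation. The existence of $\bP^\pm$ is part of Corollary \ref{cor:uniform}.

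The Cohen--Lenstra distribution $\mu^\pm$ on finite abelian $S$-groups $E$ has weights proportional to $1/((\#E)^d\,\#\Aut E)$. It exists because $\sum_E1/\#\Aut E$ converges \cite{Hall,CL}.

Let $\cF^\pm_X(R)$ consist of the pairs $(F,r)$, with $F$ of the given sign and of conductor less than $X$, and with $r\colon R\to\cO_F/m$ a ring isomorphism. Such a pair gives a sequence $\Theta_{F,r}$ as follows. Divide the first two terms of $\SAra$ by the prime-to-$S$ part of the first, restrict to the components lying over $\Cl_F(S^\infty)$, and identify the first term with $U$ through $r$. This does not change the $S^\infty$-torsion of $\SAra$.

\begin{heuristic}[{\cite[\S1.3]{BP}}]\label{he}
For ``reasonable'' functions $f$ of the isomorphism class of a sequence, the average of $f(\Theta_{F,r})$ over $\cF_X^\pm(R)$ tends to $\bE^\pm(f)$ as $X\to\infty$.
\end{heuristic}

\subsection{Consequences for ray class groups}\label{sec:statement}
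Two invariants of a sequence enter the theorem; Lemma \ref{lem:basic} justifies their definitions. The first is the sequence of component groups
\[
\Theta^\fin\colon\quad0\to U/i^{-1}(B_0)\to B/B_0\to C/C_0\to0.
\]
For the second, let $d=1$ and choose an \emph{orientation}, meaning one of the two isomorphisms $\R/\Z\to C_0$. As $B\to C$ is a finite covering, the resulting map $\R\to C$ lifts to a unique continuous homomorphism $\tau\colon\R\to B$. Put $u(\Theta)=i^{-1}(\tau(1))$.

Let $E$ be a finite abelian $S$-group, with $g$ acting by $-1$. Let $u\in U_-$, with $u=0$ if $d=0$, put $N=\langle u\rangle$, and let $\xi\in\Ext(E,U/N)$. The \emph{test functions} are the indicator functions of the following conditions on $\Theta$, for all such data:
\begin{enumerate}[label=(\alph*)]
\item $C/C_0\cong E$;
\item (for $d=1$) $C/C_0\cong E$ and $u(\Theta)\in\Gamma u$;
\item $\Theta^\fin$ is isomorphic to the extension $\xi$, by an isomorphism whose left hand component is induced by an element of $\Gamma$.
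\end{enumerate}
Condition (b) is independent of the orientation, because $gu=-u$. These are functions from the five corollaries at the end of \cite[\S4.1]{BP}, for which the main theorem of that paper assumes the heuristic.

For each real $F$ choose a fundamental unit $\epsilon_F$, and let $u_{F,r}\in U$ be the $S$-part of $r^{-1}(\epsilon_F\bmod m)$. It lies in $U_-$, since $\epsilon_F$ has norm $\pm1$.

\begin{theorem}[{Bartel--Pagano \cite[\S1.4]{BP}}]\label{thm:main}
Assume Heuristic \ref{he} for the test functions. Then the following hold as $X\to\infty$.
\begin{enumerate}[leftmargin=*]
\item For either sign, the distribution of $\Cl_F(S^\infty)$ on $\cF^\pm_X(R)$ tends to $\mu^\pm$.
\item The distribution of $u_{F,r}$ on $\cF^+_X(R)$ tends to the uniform distribution on $U_-$.
\item The joint distribution of $\Cl_F(S^\infty)$ and $u_{F,r}$ on $\cF^+_X(R)$ tends to the product of these two limits.
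\item Fix $E$, and let $(F,r,\iota)$ run over the triples with $(F,r)\in\cF_X^-(R)$ and $\iota\colon\Cl_F(S^\infty)\to E$ an isomorphism. Then the class of $\Sfin(S^\infty)$ equidistributes in $\Ext(E,U)$, as predicted by the heuristic of \cite[\S2]{PS}.
\item Fix $E$ and a cyclic subgroup $N\subset U_-$, and let $(F,r,\iota)$ run over the triples with $(F,r)\in\cF_X^+(R)$, $\langle u_{F,r}\rangle=N$, and $\iota\colon\Cl_F(S^\infty)\to E$ an isomorphism. Then the class of $\Sfin(S^\infty)$ equidistributes in $\Ext(E,U/N)$.
\end{enumerate}
\end{theorem}

The family of all real, or all imaginary, quadratic fields is obtained in (1) by taking $m=1$, or by combining the finitely many rings $R$ that belong to a given $m$.

\begin{remarks}\label{rmk}
The statement in \cite[\S1.4]{BP} is deliberately informal, and we have made two points precise.
\begin{enumerate}[leftmargin=*]
\item We require $C/C_0$ to be an $S$-group, as is implicit in the evaluation of the total mass in \cite[\S4.1]{BP}. Without this the mass is infinite for $d=0$.
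\item In \cite{BP} the functions $f$ are written as functions of the discrete torsion sequence $\Theta(S^\infty)$. For (a) and (c) this makes no difference: dividing $B(S^\infty)$ and $C(S^\infty)$ by their maximal divisible subgroups recovers $\Theta^\fin$. The function (b) is defined there by evaluation at a generator of the period lattice, taken to be unique up to sign. This requires the lattice over $\Z$, which the compact sequence provides and the discrete one does not. For example, let $S=\{5\}$ and $R=\mathbb{F}_{11}^2$, so that $\#U_-=5$ and $\Gamma=C_2$. Replacing $i$ by $2i$ preserves the isomorphism class of $\Theta(S^\infty)$, but halves $u(\Theta)$. For the hypothesis on (b) to have a meaning, we therefore evaluate functions on $\Theta$ itself. A reader who admits only functions of $\Theta(S^\infty)$ obtains from our proof (1), (4) and (5) as stated, and the versions of (2) and (3) for the subgroup $\langle u_{F,r}\rangle$.
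\end{enumerate}
\end{remarks}

\subsection{The method, and earlier work}
The group $B$ is generated by $U$, the image of $\tau$, and lifts of a basis of $C/C_0$. The circle and each basis element contribute one relation, which is specified by an element of $U_-$. We show that under $\bP^\pm$ these elements are independent and uniform. One of them is the residue of the unit, and the others give the class of the ray class sequence.

The proof in \cite[\S\S3--4.1]{BP} goes through $\Ext$ groups of compact modules. It uses Pontryagin duality and the universal coefficient theorem to construct a map on these groups, analyses fibres by means of the vanishing of $\Ext^2$, and computes $\#\Aut\Theta$ through a comparison of $\Hom$ with $\Ext$. None of these steps is needed here. In particular, we compute the order of no group $\Aut\Theta$, and we use $\Ext$ only for finite modules, to interpret (4) and (5).

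The description of the unit by lifting to a universal cover is taken from \cite[\S3]{BP}, and the use of ring automorphisms goes back to \cite{PS}, where it is credited to Lenstra. Obtaining weights $1/\#\Aut$ by counting presentations is a classical idea, see \cite{CL,FW}, and our presentation is an Arakelov analogue of the one used to compute ray class groups \cite{CDO}. Our contribution is a choice of generators for which that count gives the whole theorem at once. Ammon's thesis \cite{Ammon} concerns a heuristic for ray class groups of more general number fields; we have not examined its proofs and do not use it.

\subsection{Notation}
An $S$-group is a torsion abelian group in which all element orders are products of primes in $S$. We write $M(S^\infty)$ for the largest $S$-subgroup of $M$, and regard it also as a quotient of $M$ when $M$ is finite. We also use the following notation.

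\medskip
\begin{tabular}{l|l}
$M_0$ & the identity component of a topological group $M$\\
$M_\pm$ & $\{x\in M:gx=\pm x\}$, for a $C_2$-module $M$\\
$\Ext$ & $\Ext^1$ over $\Z_S[C_2]$, where $\Z_S=\prod_{p\in S}\Z_p$\\
$e_1,\dots,e_k$ & the standard basis of $\Z^k$, or its image in a quotient
\end{tabular}

\section{Generators and relations}\label{sec:frames}
In this section we describe $\bP^\pm$ in terms of presentations. No number fields are involved.

\subsection{Basic properties}
Let $d=1$. The action of $g$ is an automorphism of $\Theta$ that exchanges the two orientations. Hence passing to oriented sequences and orientation-preserving isomorphisms leaves the set of isomorphism classes unchanged, and replaces every automorphism group by a subgroup of index $2$. This does not affect $\bP^+$. \emph{From now on, sequences are oriented and isomorphisms preserve orientations.} By uniqueness of lifts, isomorphisms then respect $\tau$. When $d=0$, we let $\tau$ be the zero map on $\R^0$, and read $\tau(1)$ as $0$.

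\begin{lemma}\label{lem:basic}
The map $B_-\to C$ is surjective, with kernel $i(U_-)$. Moreover, $B_0=\tau(\R^d)\subset B_-$ and $B_0\cap i(U)=\langle\tau(1)\rangle$.
\end{lemma}
\begin{proof}
For $b\in B$, the element $(1+g)b$ is fixed by $g$ and vanishes in $C$. It therefore equals $2i(x)$ for some $x\in U_+$, and then $b-i(x)\in B_-$. This gives the first assertion. The second is trivial for $d=0$, so let $d=1$. The continuous homomorphism $(1+g)\tau$ takes values in the finite group $i(U)$, so it is zero. We have $\tau(t)\in i(U)$ exactly when $t\in\Z$. In particular $\tau(1)$ has finite order, so $\tau(\R)$ is compact. Being also connected and of finite index, it equals $B_0$.
\end{proof}

\subsection{Frames}
Fix a finite $S$-group $E=\bigoplus_{s=1}^k\Z/n_s\Z$, and let $\Theta$ be a sequence with $C/C_0\cong E$. A \emph{marking} of $\Theta$ is a pair $(j,\iota)$, where $j\in i\circ\Gamma$ and $\iota\colon C/C_0\to E$ is an isomorphism. A \emph{frame} is a marking together with elements $b_1,\dots,b_k\in B_-$ such that the image of $b_s$ in $C$ lies in the coset $\iota^{-1}(e_s)$ and is killed by $n_s$. The \emph{coordinates} $w=(u_0,\dots,u_k)$ of a frame are defined by
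\[
j(u_0)=\tau(1),\qquad j(u_s)=n_sb_s\quad(1\le s\le k).
\]
They lie in the set $W=U_-^d\times U_-^k$, where $U_-^0=\{0\}$.

\begin{lemma}\label{lem:count}
Every marking extends to exactly $(\#E)^d(\#U_-)^k$ frames.
\end{lemma}
\begin{proof}
Multiplication by $n_s$ on $C_0$ is surjective, with kernel of order $n_s^d$. So $\iota^{-1}(e_s)$ contains exactly $n_s^d$ elements killed by $n_s$. By Lemma \ref{lem:basic}, each has $\#U_-$ lifts to $B_-$.
\end{proof}

\begin{proposition}\label{prop:universal}
For every $w\in W$ there is a sequence $\Theta_w$ such that, for all $\Theta$, the frames of $\Theta$ with coordinates $w$ are in bijection with the isomorphisms $\Theta_w\to\Theta$.
\end{proposition}
\begin{proof}
Let $g$ act by $-1$ on $\R^d\oplus\Z^k$. Let $L\subset U\oplus\R^d\oplus\Z^k$ be generated by the elements $(-u_s,0,n_se_s)$ for $1\le s\le k$, together with $(-u_0,1,0)$ if $d=1$. The group $L$ is stable under $g$, and it projects isomorphically onto $\Z^d\oplus\bigoplus_sn_s\Z$. Hence the quotient $B_w$ by $L$ fits into a sequence
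\[
\Theta_w\colon\quad0\to U\to B_w\to(\R/\Z)^d\oplus E\to0.
\]
Give it the standard orientation and marking. The elements $(0,0,e_s)$ form a frame with coordinates $w$, and any isomorphism $\Theta_w\to\Theta$ carries it to a frame with coordinates $w$.

Conversely, let a frame of $\Theta$ with coordinates $w$ be given. The only candidate for an isomorphism that produces it is
\[
(x,t,a)\mapsto j(x)+\tau(t)+\textstyle\sum_sa_sb_s.
\]
This map is continuous and equivariant, and it kills $L$. It sends $U$ bijectively to $i(U)$. The induced map $(\R/\Z)^d\oplus E\to C$ is bijective too, since it is bijective on identity components and induces $\iota^{-1}$ on component groups. We obtain a continuous bijection $B_w\to B$ of compact Hausdorff groups, and thus an isomorphism of sequences.
\end{proof}

For $Y\subset W$, let $f_Y(\Theta)$ be the proportion of frames of $\Theta$ whose coordinates lie in $Y$. Put $f_Y(\Theta)=0$ if $C/C_0\not\cong E$.

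\begin{corollary}\label{cor:uniform}
The distribution $\bP^\pm$ exists, and $\bE^\pm(f_Y)=\mu^\pm(E)\cdot\#Y/\#W$.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:count}, every sequence with $C/C_0\cong E$ has exactly
\[
M=\#\Gamma\cdot\#\Aut E\cdot(\#E)^d(\#U_-)^k
\]
frames. By Proposition \ref{prop:universal}, the number of those with coordinates $w$ is $\#\Aut\Theta$ if $\Theta\cong\Theta_w$, and is $0$ otherwise. In particular $\Aut\Theta$ is finite, and summing over isomorphism classes gives
\[
\sum_\Theta\frac{f_Y(\Theta)}{\#\Aut\Theta}=\frac{\#Y}{M}
=\frac{(\#U_-)^d}{\#\Gamma}\cdot\frac1{(\#E)^d\,\#\Aut E}\cdot\frac{\#Y}{\#W}.
\]
The first factor is independent of $E$. Taking $Y=W$ and summing over $E$ shows that the total mass is finite, and dividing by that mass gives the formula.
\end{proof}

\section{Equidistribution}\label{sec:equi}
In this section we read off the unit and the ray class sequence from the coordinates, and deduce Theorem \ref{thm:main}.

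\begin{lemma}\label{lem:arith}
We have $\Theta_{F,r}^\fin=\Sfin(S^\infty)$, with left hand terms identified through $r$. If $F$ is real, then there is an orientation, independent of $r$, for which $u(\Theta_{F,r})=u_{F,r}$.
\end{lemma}
\begin{proof}
The map $(\fa,x)\mapsto\fa$ sends $\SAra$ onto $\Sfin$. On the middle and right hand terms its kernel consists of the classes of the pairs $(\cO_F,x)$, and so is the identity component. Taking $S$-parts gives the first claim. If $F$ is real, then these pairs are the $(\cO_F,|\epsilon_F|^t)$ with $t\in\R$, and such a pair is trivial in $\Pic^0_F$ exactly when $t\in\Z$. This defines an orientation, for which $\tau(t)$ is the class of $(\cO_F,|\epsilon_F|^t)$. Then $\tau(1)$ is the class of $(\epsilon_F\cO_F,|\epsilon_F|)$, which is the image of $\epsilon_F\bmod m$.
\end{proof}

Let $N\subset U_-$ be a subgroup and put $Q=U/N$, so that $Q_-=U_-/N$. Recall the usual description of extensions of a sum of cyclic groups:
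\begin{equation}\label{eq:ext}
\Ext(E,Q)\cong\textstyle\bigoplus_sQ_-/n_sQ_-,
\end{equation}
where an extension is sent to $(n_sb_s)_s$, for any lifts $b_s$ of $e_s$ with $gb_s=-b_s$. This is what one gets from the resolution $0\to P^k\to P^k\to E\to0$ given by $\operatorname{diag}(n_1,\dots,n_k)$, where $P=\Z_S[C_2]/(1+g)$ is projective because $2\in\Z_S^\times$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $E$, $u$, $N$, $\xi$ as in Section \ref{sec:statement}. Suppose that a frame has $\langle u_0\rangle=N$. By Lemma \ref{lem:basic} its marking makes $\Theta^\fin$ into an extension of $E$ by $U/N$. By \eqref{eq:ext}, the class of that extension is the image of $(u_1,\dots,u_k)$ under a surjective homomorphism $U_-^k\to\Ext(E,U/N)$. Each of the following conditions on a frame therefore defines a subset $Y\subset W$ of the stated density, where $\varphi$ is Euler's function:
\[
\renewcommand{\arraystretch}{1.3}
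\begin{array}{c|l|l}
&\text{condition}&\#Y/\#W\\ \hline
\text{(a)}&\text{none}&1\\
\text{(b)}&u_0=u\quad(d=1)&1/\#U_-\\
\text{(c)}&\langle u_0\rangle=N,\ \Theta^\fin\text{ has class }\xi&
\varphi(\#N)\big/\big((\#U_-)^d\,\#\Ext(E,U/N)\big)
\end{array}
\]

These conditions involve only the marking. By Lemma \ref{lem:count}, $f_Y(\Theta)$ is thus the proportion of markings that satisfy the condition. The group $\Gamma\times\Aut E$ permutes the markings transitively. So, as the marking varies, $u_0$ runs evenly through one orbit, and so does the pair formed by $\langle u_0\rangle$ and the class of $\Theta^\fin$. Hence $f_Y$ is the test function with the same label divided by a constant, namely $1$, $\#(\Gamma u)$, or the length of the orbit of $(N,\xi)$. Heuristic \ref{he} therefore holds for $f_Y$.

Now fix $F$, and let $r$ run over the ring isomorphisms $R\to\cO_F/m$. The sequences $\Theta_{F,r}$ differ only in the embedding of $U$, and this embedding runs evenly through the possible values of $j$. Averaging over the pairs $(r,\iota)$ is therefore the same as averaging over markings. By the heuristic and Corollary \ref{cor:uniform}, we obtain
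\begin{equation}\label{eq:limit}
\lim_{X\to\infty}\frac{\#\{(F,r,\iota)\text{ satisfying the condition}\}}{\#\Aut E\cdot\#\cF^\pm_X(R)}
=\mu^\pm(E)\cdot\frac{\#Y}{\#W},
\end{equation}
where $(F,r)\in\cF_X^\pm(R)$ and $\iota\colon\Cl_F(S^\infty)\to E$ is an isomorphism. By Lemma \ref{lem:arith}, in these conditions $\Theta^\fin$ is $\Sfin(S^\infty)$, and for real fields $u_0$ is $u_{F,r}$.

Conditions (a) and (b) do not involve $\iota$, whose $\#\Aut E$ choices cancel the factor in the denominator. So \eqref{eq:limit} gives (1) and (3). Probability distributions on a countable set that converge pointwise to a probability distribution converge in $\ell^1$. We may therefore sum (3) over $E$, which gives (2). For condition (c), the limit \eqref{eq:limit} is positive and independent of $\xi$. Dividing by the sum over the finitely many $\xi$ gives (4) when $d=0$, and (5) when $d=1$.
\end{proof}

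The comparison with the earlier heuristics holds for unbounded functions as well. Corollary \ref{cor:uniform} in case (a) says that $C/C_0$ has distribution $\mu^\pm$. In case (c) with $d=0$, it says that the isomorphism class given by a $(\Gamma\times\Aut E)$-orbit $O\subset\Ext(E,U)$ has probability $\mu^-(E)\cdot\#O/\#\Ext(E,U)$, which is the definition of the distribution in \cite[\S2]{PS}. So for every integrable function, the prediction of \cite{CL} or \cite{PS} coincides with that of Heuristic \ref{he}.

\end{document}
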